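\documentclass[a4paper]{amsart}

\usepackage{amsthm, amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\def\d{{\mathrm{d}}}

\title[Principal eigenvalue among random traps: a short proof]{A short proof of the principal eigenvalue asymptotics for random walk among random traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the random walk on $\Z^d$ among i.i.d.\ traps whose depths have a regularly varying tail. Mourrat determined the order of its principal Dirichlet eigenvalue in a large box. We give a short proof of his theorem, based on two deterministic inequalities that hold in every dimension. The first compares the eigenvalue with an $\ell^p$ norm of the depths, and uses only the $k^{-d/2}$ decay of the transition probabilities of the simple random walk. The second comes from a single test function.
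\end{abstract}

\maketitle

\section{Introduction}
Let $\tau = (\tau_x)_{x \in \Z^d}$ be a family of i.i.d.\ positive random variables, the \emph{environment}, with law $\P$ and expectation $\E$. We think of $\tau_x$ as the depth of a trap at $x$. For $a \in [0,1]$, the random walk among these traps has generator
$$
\L f(x) = \sum_{y \sim x} \tau_x^{a-1} \tau_y^a \, (f(y)-f(x)),
$$
where $y \sim x$ means that $x$ and $y$ are nearest neighbours. Let $B_n = \{-n,\ldots,n\}^d$. We denote by $\lambda_n$ the least eigenvalue of the operator $f \mapsto -\1_{B_n} \L f$ on functions supported in $B_n$, and by $\lambda_n^\circ$ its value for $a=0$. Two assumptions are in force throughout.

\smallskip
\noindent \textbf{Assumption 1.} The tail $F(y) = \P[\tau_0 > y]$ is regularly varying with index $-\alpha < 0$: for every $\kappa > 0$, the ratio $F(\kappa y)/F(y)$ tends to $\kappa^{-\alpha}$ as $y \to \infty$.

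\noindent \textbf{Assumption 2.} The depths satisfy $\tau_x \ge 1$.
\smallskip

We use two textbook consequences of Assumption 1 (see \cite[Propositions 1.3.6 and 1.5.8]{BGT}). The first is
\begin{equation}
\label{logF}
\ln F(y) / \ln y \to -\alpha \qquad (y \to \infty),
\end{equation}
so that $\E[\tau_0^q] < \infty$ for $0 < q < \alpha$. The second is Karamata's theorem: if $\alpha < 1$, then
\begin{equation}
\label{karamata}
\int_0^t F(y) \, \d y \sim \frac{t F(t)}{1-\alpha} \qquad (t \to \infty).
\end{equation}
For $x > 1$, let $h(x) = \inf\{y : 1/F(y) \ge x\}$. This function tends to infinity, and satisfies $F(s h(x)) \le 1/x \le F(h(x)/s)$ for every $s > 1$. Using Assumption 1 and letting $s$ decrease to $1$, we get, for every $\kappa > 0$,
\begin{equation}
\label{Fh}
x F(\kappa h(x)) \to \kappa^{-\alpha} \qquad (x \to \infty).
\end{equation}
Finally, we set
$$
\alpha_c = \max\left(1, \frac{d}{2}\right), \qquad
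a_n = \left|
\begin{array}{ll}
n \, h(n) & \text{if } d = 1, \\
\ln(n) \, h(n^2) & \text{if } d = 2, \\
h(n^d) & \text{if } d \ge 3.
\end{array}
\right.
$$
Our purpose is to give a short proof of the following result of J.-C.~Mourrat \cite[Theorem 1.1]{Mo}.

\begin{thm}
\label{main}
\begin{enumerate}
\item
\label{main:exp}
Almost surely,
$$
\lim_{n \to \infty} - \frac{\ln(\lambda_n)}{\ln(n)} =
\left|
\begin{array}{ll}
\max(2, 1+1/\alpha) & \text{if } d = 1, \\
\max(2, d/\alpha) & \text{if } d \ge 2.
\end{array}
\right.
$$
\item
\label{main:reg}
Suppose $\alpha > \alpha_c$. There are constants $k_1, k_2 > 0$ such that almost surely, $k_1 \le n^2 \lambda_n \le k_2$ for all large $n$.
\item
\label{main:dn2}
Suppose $\alpha < 1$ and $d \neq 2$. Given $\eps > 0$, one can find $\eta, M > 0$ such that for all large $n$,
$$
\P[\eta \le a_n \lambda_n \le M] \ge 1-\eps.
$$
\item
\label{main:d2}
Suppose $\alpha < 1$ and $d = 2$. Given $\eps > 0$, one can find $\eta, M > 0$ such that for all large $n$,
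$$
\P[\eta \le a_n \lambda_n^\circ \le M] \ge 1-\eps \quad \text{and} \quad \P[\eta \le a_n \lambda_n \le M \ln(n)] \ge 1-\eps.
$$
\end{enumerate}
\end{thm}

Informally, $1/\lambda_n$ is the time needed to leave $B_n$ from the worst starting point. Diffusing across the box takes a time $n^2$, while the deepest trap has a depth of about $n^{d/\alpha}$. For $d \ge 2$, a single quantity sees both scales: the $\ell^{d/2}$ norm of $\tau$ on $B_n$ is of order $n^2$ when $\alpha > d/2$, and comparable to the largest depth when $\alpha < d/2$. This suggests comparing $1/\lambda_n$ directly with $\ell^p$ norms of the environment.

The model goes back to J.-P.~Bouchaud \cite{Bo}, and the parameter $a$ to \cite{RMB}; a survey is given in \cite{BC}. The only earlier proof of Theorem~\ref{main} that we know of is the one in \cite{Mo}. There, the lower bounds on $\lambda_n$ come from effective conductances when $d=1$ or $\alpha \le 1$. The other cases form the main difficulty. They are handled by estimating the mean exit time from each starting point, through Green function bounds, a truncation, a moment expansion carried out separately for $d=2$, $d=3$ and $d \ge 4$, and a union bound along dyadic scales. The upper bounds use four different test functions.

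Here all the lower bounds come from one inequality, Theorem~\ref{lower}. It holds in every environment, so no concentration estimate is needed, and the difficult cases reduce to the law of large numbers. All the upper bounds come from one test function, given in Proposition~\ref{shells}. We need neither Green function estimates nor limit laws for sums and maxima.

The ideas involved have precedents. From \cite{Mo} we keep the comparison with the case $a=0$, the evaluation of the eigenfunction at its maximum, and the use of a test function that is constant around a deep trap. In $\R^d$, bounds by $L^p$ norms of a potential are classical: see \cite{AS} for the approach by Brownian motion, and \cite{DEHL} for the one by the Sobolev and H\"older inequalities. The latter approach is used for random conductances in \cite{ADS}, and its consequence for the principal eigenvalue of that model is noted in \cite{Fl}. The argument closest to ours is that of J.~Lierl and S.~Steinerberger \cite{LS}, who run a diffusion from the maximum of a solution until it has left the domain with probability $1/2$. The proof of Theorem~\ref{lower} is a discrete and linear variant of it, which dispenses with Khasminskii's lemma and with off-diagonal heat kernel bounds. The test function of Proposition~\ref{shells} is the one behind the cutset inequality of C.~Nash-Williams \cite{NW}. None of the results of these papers is assumed below.

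\smallskip

We first collect what we need about the environment. From now on, $n \ge 2$ and $m = \lfloor n/2 \rfloor$. The letters $c, C$ stand for positive constants that depend neither on $n$ nor on the realisation of $\tau$, and may change from line to line. For $p > 0$, let
$$
\|\tau\|_{p,n} = \Big( \sum_{x \in B_n} \tau_x^p \Big)^{1/p}.
$$
Fix $K \ge 1$ with $\P[\tau_0 \le K] > 0$. We say that a site $z$ is \emph{isolated} if $\tau_y \le K$ for all $y \in z + B_2$ other than $z$ itself, and we let
$$
D_n = \max \{ \tau_z : z \in B_m, \ z \text{ isolated} \} \qquad (\max \emptyset = 0).
$$

\begin{prop}
\label{env}
\begin{enumerate}
\item
\label{env:norm}
If $0 < q < \alpha$ and $p \ge q$, then almost surely, $\|\tau\|_{p,n} \le C n^{d/q}$ for all large $n$.
\item
\label{env:deep}
If $q > \alpha$, then almost surely, $D_n \ge n^{d/q}$ for all large $n$.
\item
\label{env:tight}
If $\alpha < 1$ and $\eps > 0$, then there is $\kappa > 0$ such that for all large $n$,
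$$
\P\left[ \|\tau\|_{1,n} \le \kappa h(n^d) \ \text{ and } \ D_n \ge h(n^d)/\kappa \right] \ge 1-\eps.
$$
\end{enumerate}
\end{prop}
\begin{proof}
Part (\ref{env:norm}) follows from $\|\tau\|_{p,n} \le \|\tau\|_{q,n}$ and the law of large numbers for $(\tau_x^q)$.

The event that $z$ is isolated has a fixed positive probability and is independent of $\tau_z$. The set $5\Z^d \cap B_m$ has at least $(n/10)^d$ points $z$, and the corresponding boxes $z + B_2$ are disjoint. By independence, for every $t > 0$,
\begin{equation}
\label{tailD}
\P[D_n \le t] \le (1 - c F(t))^{(n/10)^d} \le \exp(-c \, (n/10)^d F(t)).
\end{equation}
If $t = n^{d/q}$ with $q > \alpha$, this is summable in $n$ by (\ref{logF}), and the Borel--Cantelli lemma gives part (\ref{env:deep}).

If $\|\tau\|_{1,n} > t$, then $\sum_{x \in B_n} \min(\tau_x,t) \ge t$. By Markov's inequality,
\begin{equation}
\label{tailS}
\P[\|\tau\|_{1,n} > t] \le \frac{(2n+1)^d}{t} \int_0^t F(y) \, \d y.
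\end{equation}
Take $t = h(n^d)/\kappa$ in (\ref{tailD}) and $t = \kappa h(n^d)$ in (\ref{tailS}). By (\ref{karamata}) and (\ref{Fh}), as $n \to \infty$ the two bounds tend to $\exp(-c \kappa^\alpha)$ and $2^d \kappa^{-\alpha}/(1-\alpha)$ respectively. Choosing $\kappa$ large proves part (\ref{env:tight}).
\end{proof}

The rest of the paper consists of two independent sections. In section~\ref{s:lower}, we show that for every $p \ge 1$ and every environment,
\begin{equation}
\label{A}
\frac{1}{\lambda_n} \le \frac{1}{\lambda_n^\circ} \le C \, \|\tau\|_{p,n} \times \left|
\begin{array}{ll}
n^{2-d/p} & \text{if } p > d/2, \\
\ln(n) & \text{if } p = d/2, \\
1 & \text{if } p < d/2.
\end{array}
\right.
\end{equation}
In section~\ref{s:upper}, we show that almost surely, for all large $n$,
\begin{equation}
\label{B}
\frac{1}{\lambda_n} \ge c \, n^\gamma D_n, \qquad
\frac{1}{\lambda_n^\circ} \ge c \ln(n) D_n \ \text{ if } d = 2, \qquad
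\frac{1}{\lambda_n} \ge c \, n^2 \ \text{ if } \alpha > 1,
\end{equation}
where $\gamma = 1$ if $d=1$ and $\gamma = 0$ if $d \ge 2$. The theorem follows by choosing $p$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\alpha > \alpha_c$, and take $p \in (\alpha_c, \alpha)$. By (\ref{A}) and part~(\ref{env:norm}) of Proposition~\ref{env} with $q = p$, almost surely $1/\lambda_n \le C n^{d/p} n^{2-d/p} = C n^2$ for all large $n$. The last bound in (\ref{B}) is the reverse inequality. This proves part (\ref{main:reg}), and also part (\ref{main:exp}) for $\alpha > \alpha_c$.

Suppose $\alpha \le \alpha_c$, and take $p = \alpha_c$. Let $0 < q < \alpha < q'$. By (\ref{A}), (\ref{B}) and the first two parts of Proposition~\ref{env}, almost surely, for all large $n$,
$$
c \, n^{\gamma + d/q'} \le \frac{1}{\lambda_n} \le C n^{\gamma + d/q} \ln(n).
$$
Letting $q$ and $q'$ tend to $\alpha$ along sequences, we find that $-\ln(\lambda_n)/\ln(n)$ tends to $\gamma + d/\alpha$. This number is at least $2$ when $\alpha \le \alpha_c$, so part (\ref{main:exp}) is proved.

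Suppose $\alpha < 1$, and take $p = 1$. The probability that (\ref{B}) holds tends to $1$. For large $n$, there is thus an event of probability at least $1-2\eps$ on which both (\ref{B}) and the bounds in part (\ref{env:tight}) of Proposition~\ref{env} hold. On this event, (\ref{A}) gives
$$
a_n \lambda_n \ge a_n \lambda_n^\circ \ge c/\kappa.
$$
On the same event, (\ref{B}) gives $a_n \lambda_n \le C \kappa$ if $d \neq 2$, while for $d=2$ it gives $a_n \lambda_n^\circ \le C \kappa$ and $a_n \lambda_n \le C \kappa \ln(n)$. As $\eps$ is arbitrary, parts (\ref{main:dn2}) and (\ref{main:d2}) follow.
\end{proof}

\noindent \textbf{Remark.} When $d \ge 3$, the same argument extends part (\ref{main:dn2}) of Theorem~\ref{main} to the whole range $\alpha < d/2$. Take $p$ with $\max(1,\alpha) < p < d/2$. The variables $\tau_x^p$ satisfy our assumptions, with $\alpha/p < 1$ in place of $\alpha$ and $h^p$ in place of $h$. Part (\ref{env:tight}) of Proposition~\ref{env}, applied to them, shows that $\|\tau\|_{p,n}/h(n^d)$ is tight. The lower estimate on $D_n$ did not use $\alpha < 1$, and we conclude from $c D_n \le 1/\lambda_n \le C \|\tau\|_{p,n}$.

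\smallskip
\noindent \textbf{Notations.} For finitely supported $f, g : \Z^d \to \R$, let $(f,g) = \sum_x f(x) g(x) \tau_x$. The generator is symmetric for this scalar product, and
$$
\cE(f,f) := (-\L f, f) = \sum_{\{x,y\}} \tau_x^a \tau_y^a \, (f(y)-f(x))^2,
$$
where the sum runs over the unoriented edges of $\Z^d$. We call $\tau_x^a \tau_y^a$ the \emph{conductance} of the edge $\{x,y\}$. Rayleigh's formula reads
\begin{equation}
\label{rayleigh}
\lambda_n = \min \left\{ \frac{\cE(f,f)}{(f,f)} \ : \ f \neq 0 \text{ supported in } B_n \right\}.
\end{equation}
The conductances are at least $1$, and equal $1$ when $a = 0$. Hence $\lambda_n \ge \lambda_n^\circ > 0$.

\section{Lower bounds on $\lambda_n$}
\label{s:lower}
Let $Qf(x) = \frac{1}{2d} \sum_{y \sim x} f(y)$ be the transition operator of the simple random walk on the whole of $\Z^d$. We need only the following standard bound on it, whose proof we recall.

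\begin{prop}
\label{heat}
There is $C_0 = C_0(d)$ such that $Q^k(x,y) \le C_0 (k+1)^{-d/2}$ for all $k \ge 0$ and $x, y \in \Z^d$.
\end{prop}
\begin{proof}
We may assume $k \ge 1$. The function $|\cos|$ is $\pi$-periodic, and $0 \le \cos s \le 1 - s^2/4$ for $|s| \le \pi/2$. Fourier inversion therefore gives
$$
Q^k(x,y) \le \int_{[-\pi,\pi]^d} \Big( \frac{1}{d} \sum_{j=1}^d |\cos \theta_j| \Big)^k \frac{\d \theta}{(2\pi)^d} \le \int_{\R^d} e^{-k |\theta|^2/(4d)} \, \frac{\d \theta}{\pi^d} = C k^{-d/2}.
$$
\end{proof}

The next theorem yields (\ref{A}), upon comparing the sum with an integral.

\begin{thm}
\label{lower}
For every $p \ge 1$, every $n$ and every environment,
$$
\frac{1}{\lambda_n^\circ} \le C \, \|\tau\|_{p,n} \sum_{k=1}^{n^2} k^{-d/(2p)}.
$$
\end{thm}
\begin{proof}
Take $a = 0$, and let $\psi$ be an eigenfunction for $\lambda_n^\circ$, supported in $B_n$ and normalised by $\max |\psi| = 1$. The eigenvalue equation is
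$$
\psi = Q \psi + \frac{\lambda_n^\circ}{2d} \, \tau \psi \qquad \text{on } B_n.
$$
Put $u = |\psi|$ and $V = \tau \1_{B_n}$. Then $u \le Q u + \lambda_n^\circ V$ on $B_n$. This inequality also holds outside $B_n$, where $u$ vanishes. Since $Q$ preserves order, we can iterate it: for every $N \ge 1$,
\begin{equation}
\label{iterate}
u \le Q^N u + \lambda_n^\circ \sum_{k=0}^{N-1} Q^k V.
\end{equation}
We take $N = L n^2$, where $L = L(d)$ is an integer such that $C_0 3^d L^{-d/2} \le 1/2$. As $u \le \1_{B_n}$, Proposition~\ref{heat} gives
$$
Q^N u \le C_0 N^{-d/2} (3n)^d \le \frac{1}{2}.
$$
By Jensen's inequality and Proposition~\ref{heat} again,
$$
Q^k V \le \big( Q^k (V^p) \big)^{1/p} \le C_0^{1/p} (k+1)^{-d/(2p)} \, \|\tau\|_{p,n}.
$$
Evaluating (\ref{iterate}) at a point where $u = 1$, we obtain
$$
\frac{1}{2} \le \lambda_n^\circ \, C_0^{1/p} \, \|\tau\|_{p,n} \sum_{k=1}^{L n^2} k^{-d/(2p)}.
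$$
The terms of the last sum decrease, so it is at most $L$ times the sum of its first $n^2$ terms.
\end{proof}

\section{Upper bounds on $\lambda_n$}
\label{s:upper}
It remains to prove (\ref{B}). There are $2d(2k+1)^{d-1}$ edges that \emph{leave} the box $z + B_k$, meaning that they have exactly one endpoint in it. Let $w_k(z)$ be the sum of their conductances.

\begin{prop}
\label{shells}
If $0 \le r \le s$ and $z + B_s \subseteq B_n$, then in every environment,
$$
\frac{1}{\lambda_n} \ge \Big( \sum_{k=r}^s \frac{1}{w_k(z)} \Big) \sum_{x \in z + B_r} \tau_x.
$$
\end{prop}
\begin{proof}
Write $R$ for the sum over $k$, and consider
$$
f = \sum_{k=r}^s \frac{\1_{z+B_k}}{w_k(z)}.
$$
An edge leaves at most one of the boxes $z + B_k$, so $\cE(f,f) = \sum_{k=r}^s w_k(z)/w_k(z)^2 = R$. Moreover $f = R$ on $z + B_r$, so $(f,f) \ge R^2 \sum_{x \in z+B_r} \tau_x$. Now apply (\ref{rayleigh}).
\end{proof}

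\subsection{Anomalous behaviour}
The first two bounds in (\ref{B}) measure the effect of one deep trap.

\begin{thm}
\label{anomalous}
Almost surely, the following hold for all large $n$.
\begin{enumerate}
\item
\label{an:all}
In any dimension, $1/\lambda_n \ge c D_n$.
\item
\label{an:2}
If $d = 2$, then $1/\lambda_n^\circ \ge c \ln(n) D_n$.
\item
\label{an:1}
If $d = 1$, then $1/\lambda_n \ge c \, n D_n$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $D_n > 0$. Let $z \in B_m$ be an isolated site with $\tau_z = D_n$, and note that $z + B_m \subseteq B_n$.

For part (\ref{an:all}), the edges leaving $z + B_1$ have their endpoints in $(z + B_2) \setminus \{z\}$, so $w_1(z) \le 2d \, 3^{d-1} K^2$. We apply Proposition~\ref{shells} with $r = s = 1$.

For part (\ref{an:2}), we have $w_k(z) = 8k+4$ when $d = 2$ and $a = 0$. We apply Proposition~\ref{shells} with $r = 0$ and $s = m$.

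For part (\ref{an:1}), we centre the boxes at the origin. The variables
$$
1/w_k(0) = (\tau_k^a \tau_{k+1}^a + \tau_{-k}^a \tau_{-k-1}^a)^{-1} \qquad (k \ge 1)
$$
are positive, bounded and identically distributed. Those of even index are independent, and so are those of odd index. By the law of large numbers, $\frac{1}{n} \sum_{k=m}^n 1/w_k(0)$ converges almost surely to $\frac{1}{2} \E[1/w_1(0)] > 0$. Since $\sum_{x \in B_m} \tau_x \ge D_n$, Proposition~\ref{shells} with $r = m$ and $s = n$ gives the result.
\end{proof}

\subsection{Regular behaviour}
The same choice of boxes gives the last bound in (\ref{B}).

\begin{thm}
\label{regular}
If $\alpha > 1$, then almost surely, $1/\lambda_n \ge c \, n^2$ for all large $n$.
\end{thm}
\begin{proof}
The variables $\xi_x = \sum_{y \sim x} \tau_x \tau_y$ have finite mean $2d \, \E[\tau_0]^2$, and are i.i.d.\ along each coset of $3\Z^d$. By the law of large numbers, almost surely, for all large $n$,
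$$
\sum_{k=m}^n w_k(0) \le \sum_{x \in B_n} \xi_x \le C n^d.
$$
The sum on the left has at least $n/2$ terms, so the Cauchy--Schwarz inequality gives
$$
\sum_{k=m}^n \frac{1}{w_k(0)} \ge \frac{(n/2)^2}{C n^d}.
$$
Since $\sum_{x \in B_m} \tau_x \ge (2m+1)^d \ge n^d$, we conclude by Proposition~\ref{shells} with $z = 0$, $r = m$ and $s = n$.
\end{proof}

\end{document}
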